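# Strong-coupling theory of one-dimensional anyons to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong-coupling expansion of the one-dimensional anyon-Hubbard model has been carried to sixth order at unit filling, without control of the remainder. We treat all orders at every integer filling $\rho$. The series for the ground-state energy, the excitation energies and the momentum distributions are proved to converge for $t/U<1/[32(2\rho+1)]$, and the longest-range term of each order is obtained in closed form. For small $t/U$ we determine the exact long-distance form of the boson and anyon correlation functions, including their correlation length and wave number. The dependence on the statistical angle is singular. For almost every $t/U$ in the convergence interval, the energy is smooth but nowhere analytic in this angle, and its expansion about the bosonic limit diverges.

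## I. Introduction

Exchanging two anyons multiplies the wave function by a phase $e^{i\theta}$ intermediate between the bosonic and fermionic values [1]. On a chain, such particles can be traded for bosons whose hopping phase depends on the occupation. This mapping underlies the proposals to build the anyon-Hubbard model (AHM) in optical lattices [2,3], and two-particle dynamics with tunable $\theta$ has since been observed [4].

Theoretical work has addressed momentum distributions and the Mott transition [2,5], and more recently symmetries and few-body bound states [6]. Lange, Ejima and Fehske [7] expanded the Mott insulator at unit filling in $x=t/U$. They obtained the energies to sixth order and the momentum distributions to fourth order. They left open whether the series converge, and suggested higher fillings as a next step. For the Bose-Hubbard model (BHM), longer series exist for $\rho\le3$ [8], and the momentum distribution is known to third order at any filling [9].

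Rigorous perturbation theory around product states is well developed [10–12], also for lattice bosons [13], so some nonzero radius of convergence is to be expected. We use the ansatz of Kirkwood and Thomas [10], in the form developed by Datta and Kennedy [11] and by Yarotsky [12], to obtain an explicit radius and to control the anyonic strings. The main new results concern what no finite order can show: the correlations at arbitrarily large distance and the singular dependence on $\theta$.

Section II introduces the model. Section III states the results for the ground state, the excitation energies and the momentum distributions, and compares them with the known coefficients. Section IV gives a summary and outlook. The proofs are in Apps. A–D.

## II. Anyonic Hubbard model

The anyon operators are $a_j=b_j\exp(i\theta\sum_{l<j}n_l)$, with bosonic $b_j$ and $n_j=b_j^\dagger b_j$. As in Ref. [7], we consider on a ring of $L$ sites

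$$
H_{\rm AHM}=-t\sum_j\big(b_j^\dagger e^{i\theta n_j}b_{j+1}+{\rm H.c.}\big)+\frac U2\sum_jn_j(n_j-1).
$$

No cutoff is imposed on $n_j$. We fix an integer filling $\rho\ge1$, set $U=1$, and write

$$
p=\rho+1,\qquad w=e^{i\theta},\qquad \nu_j=n_j-\rho,\qquad c_j=w^{-\nu_j}b_j .
$$

Up to a linear function of the particle number, the Hamiltonian is

$$
H=D+\sum_jh_j,\qquad D=\frac12\sum_j\nu_j^2,\qquad h_j=-t_jc_jb_{j+1}^\dagger-t_j'c_j^\dagger b_{j+1}. \tag{1}
$$

From now on $t_j$ and $t_j'$ denote complex hopping amplitudes, with physical values $t=xw^{-\rho}$ and $t'=xw^{\rho}$.

Let $E$ be the ground-state energy of $H$ in the neutral sector $\sum_j\nu_j=0$, and let $\varepsilon_0=\lim E/L$. Let $\varepsilon_{\rm p}(k)$ and $\varepsilon_{\rm h}(k)$ be the lowest energies, measured from $E$, with one extra particle or hole. With the momentum convention of Ref. [7], the excitation energies defined there are $E_{\rm p,h}=\varepsilon_{\rm p,h}\pm(\rho-\frac12)$.

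The correlation functions and momentum distributions of the infinite chain are

$$
C_b(r)=\langle b_0^\dagger b_r\rangle,\qquad C_a(r)=\langle a_0^\dagger a_r\rangle,\qquad n_{a,b}(k)=\sum_{r\in\mathbb Z}e^{-ikr}C_{a,b}(r).
$$

## III. Strong-coupling expansions

### A. Ground state

We first settle the question of convergence.

**Theorem 1.** *Let $x_0=1/[32(2\rho+1)]$ and $y=|x|/x_0<1$. For real $x$ and $\theta$ the ground state is unique. The limits $L\to\infty$ defining $\varepsilon_0$, $\varepsilon_{\rm p,h}(k)$ and $C_{a,b}(r)$ exist and equal their strong-coupling series, which also converge for complex $x$. Truncation after order $n$ causes errors of at most*

$$
\frac{y^{n+1}}{640},\qquad \frac{y^{n+1}}{4(1-y)},\qquad 2(2\rho+1)\,y^{\max(r,n+1)}, \tag{2}
$$

*respectively, for all $\theta$, $k$ and $r\ge1$. In particular, the series for $n_{a,b}(k)$ converge uniformly in $\theta$ and $k$.*

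The proof is in App. A. Each coefficient in $\varepsilon_0=\sum_ne_n(\theta)x^n$ is a trigonometric polynomial, so one might expect the sum to be analytic in $\theta$. It is not.

**Theorem 2.** *For $|x|<x_0$, the energy is infinitely differentiable in $\theta$, with $|\partial_\theta^\ell\varepsilon_0|\le C^\ell\ell^{3\ell/2}$ for $\ell\ge1$ and some $C=C(x,\rho)$. The exponent $3/2$ is exact. At $\theta=0$, and at almost every other $\theta$,*

$$
\limsup_{\ell\to\infty}\frac{\ln|\partial_\theta^\ell\varepsilon_0(x,\theta)|}{\ell\ln\ell}=\frac32\quad\text{for almost every }x\in(-x_0,x_0). \tag{3}
$$

*Hence, for almost every such $x$, the Taylor series in $\theta$ about the BHM has zero radius of convergence, and $\varepsilon_0$ is analytic on no interval of angles.*

The proof is in App. B, and the mechanism is simple. With about $3M^2$ hops one can collect $M$ particles on a site, move them together over $M$ sites, and return them one by one. This virtual process acquires a phase of about $\theta M^3/2$, so the degree of $e_n$ grows like $n^{3/2}$.

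Rare large fluctuations likewise cause the essential singularity at first-order transitions [14]. Here the singularity occurs inside a gapped phase. It disappears under any cutoff on $n_j$, because the degree of $e_n$ is then $O(n)$.

### B. Excitation energies

At order $x^r$, the dispersions contain harmonics in $k$ up to the $r$th. The highest one is given by the Narayana numbers

$$
N(r,j)=\frac1r\binom rj\binom r{j-1}.
$$

**Theorem 3.** *For every $r\ge2$, the $r$th harmonic at order $x^r$ is the same in $\varepsilon_{\rm p}(k)$ and $\varepsilon_{\rm h}(k)$, and equals*

$$
-2x^r\sum_{j=1}^{r-1}N(r-1,j)\,p^{r-j}\rho^j\cos[rk+(r\rho-j)\theta]. \tag{4}
$$

The proof is in App. C. For $\rho=1$ and $r\le6$, Eq. (4) reproduces the corresponding terms of Ref. [7], for example the sixth-order weights $64,320,320,80,4$. These terms involve hopping in one direction only. At $\theta=0$, that limit of the model is known to be integrable [15].

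### C. Momentum distribution function

Complex conjugation reverses $\theta$, so we take $0\le\theta\le\pi$. Define

$$
\Lambda_\pm=\big(\sqrt p\pm\sqrt\rho\,e^{i\theta/2}\big)^2,\qquad z_\pm=\frac{\sqrt p}{\sqrt p\pm\sqrt\rho\,e^{i\theta/2}},\qquad F_\pm=\pm\frac{2\Lambda_\pm e^{-i\theta/2}}{\sqrt{p\rho}} .
$$

**Theorem 4.** *(i) At every distance $r\ge1$,*

$$
\begin{aligned}
C_a(r)&=(r+1)\,x^r\sum_{j=1}^rN(r,j)\,p^{r+1-j}\rho^jw^{j-1}+O(x^{r+2}),\\
C_b(r)&=x^rw^{-\rho r}\sum_{j=0}^r\binom rj^2\Big(\rho+\frac jr\Big)p^{r-j}\rho^jw^j+O(x^{r+2}).
\end{aligned}\tag{5}
$$

*(ii) There are $x_1>0$ and $\theta_1<\pi$, depending only on $\rho$, such that for $0<x<x_1$*

$$
\begin{aligned}
C_a(r)&=\frac{x^r}{\sqrt r}\sum_\pm A_a^\pm\lambda_\pm^r\,[1+O(1/r)],\\
C_b(r)&=\frac{x^rw^{-\rho r}}{\sqrt r}\sum_\pm A_b^\pm\lambda_\pm^r\,[1+O(1/r)].
\end{aligned}\tag{6}
$$

*The term with the lower sign is omitted for $\theta\le\theta_1$. The errors are uniform in $x$ and $\theta$. The quantities $\lambda_\pm$ and $A^\pm_{a,b}$ are convergent power series in $x^2$, with*

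$$
\lambda_\pm=\Lambda_\pm+\frac{\kappa(z_\pm)}{\Lambda_\pm}x^2+O(x^4), \tag{7}
$$

$$
A_a^\pm=\frac{\Lambda_\pm}{w\sqrt{2\pi F_\pm}}+O(x^2),\qquad A_b^\pm=\frac{|\Lambda_\pm|}{\sqrt{2\pi F_\pm}}+O(x^2).
$$

*The rational function $\kappa$ is given in Eq. (D1).*

The proof is in Apps. C and D. For $\rho=1$ and $r\le4$, Eq. (5) reproduces the highest harmonics of $n_{a,b}(k)$ in Ref. [7]. At $\theta=0$ it gives $C(3)\simeq88x^3$, $744x^3$ and $2928x^3$ for $\rho=1,2,3$, in agreement with Ref. [8].

Equation (6) is an Ornstein–Zernike law. Such a law was proved for the transverse-field Ising model by Kennedy [16], and the connection between correlation lengths and dispersions at complex momentum is discussed in Ref. [17]. Here bosons and anyons share the correlation length $\xi$ given by

$$
e^{-1/\xi}=x\Big[2\rho+1+2\sqrt{\rho(\rho+1)}\cos\frac\theta2\Big]+O(x^3). \tag{8}
$$

At leading order, increasing $\theta$ therefore shortens $\xi$. The wave number of the leading term is $Q=\arg\lambda_+$ for anyons and $Q-\rho\theta$ for bosons. For $\rho=1$ and $0<\theta<\pi$ these have opposite signs, like the peak shifts found in Ref. [7].

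For pseudofermions, $\theta=\pi$, the two terms of $C_a$ in Eq. (6) are complex conjugates. The correlations then oscillate as $r^{-1/2}e^{-r/\xi}\cos(Qr+\varphi)$, with

$$
\cos Q=\frac1{2\rho+1}+O(x^2). \tag{9}
$$

The oscillation is thus not locked to the lattice, even as $x\to0$. At unit filling, Eq. (7) gives

$$
\begin{aligned}
\theta=0:&\quad\lambda_+=(3+2\sqrt2)\big[1-(1+3\sqrt2)x^2+O(x^4)\big],\\
\theta=\pi:&\quad\lambda_+=(1+2\sqrt2\,i)\Big[1-\frac{167-19\sqrt2\,i}{11}x^2+O(x^4)\Big].
\end{aligned}
$$

## IV. Summary and outlook

The strong-coupling series of the AHM converge at every integer filling, and their longest-range terms are explicit at every order. At small hopping, the correlation length and wave number are themselves given by convergent series. An expansion in the statistical angle about the BHM, by contrast, diverges at almost every hopping in the convergence interval.

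Three limitations remain. The radius $x_0$, equal to $1/96$ at unit filling, is well below the range in which the numerical benchmarks of Ref. [7] find the series accurate. We have not computed $x_1$. Finally, Eq. (3) allows an exceptional set of hoppings of measure zero. We expect $x=0$ to be the only exception, but have not proved this.

## Appendix A: Convergence of the expansions

Throughout the appendices, $C$ denotes constants independent of $L$ and $r$.

### 1. Ground state

Regard all $t_j,t_j'$ as independent variables. Open chains are included by setting the amplitudes of some bonds to zero. For a power series $f$ in these variables, let $\|f\|$ be the sum of the moduli of its coefficients, each weighted by $x_0^{\rm degree}$. At the physical amplitudes, any part of $f$ whose monomials have degree at least $n$ is bounded by $\|f\|y^n$.

A configuration $\sigma=(\nu_j)$ is created from the state $|0\rangle$, in which all $\nu_j=0$, by

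$$
\hat\sigma=\prod_{j:\,\nu_j\ne0}|\nu_j\rangle\langle0|_j .
$$

These operators commute, and their product vanishes when their supports overlap. We identify a vector $u=\sum u_\sigma|\sigma\rangle$ with the operator $\sum u_\sigma\hat\sigma$, and set $\|u\|=\sum\|u_\sigma\|$. This norm is submultiplicative.

We seek an eigenvector $e^v|0\rangle$, where $v$ contains only neutral $\sigma\ne0$. Write $\tilde O=e^{-v}Oe^v$. Since $\tilde D=D+[D,v]$, the eigenvalue equation reads

$$
D(\sigma)v_\sigma=-\sum_j\langle\sigma|\tilde h_j|0\rangle,\qquad E=\sum_j\langle0|\tilde h_j|0\rangle. \tag{A1}
$$

Iteration from $v=0$ determines the unique formal solution degree by degree.

Put $a=\sup_j\sum_\sigma\nu_j^2\|v_\sigma\|$. Let $v_1$ collect the terms of $v$ whose support contains $j$, and $v_2$ those whose support contains $j+1$ but not $j$. Then $v_1^2=v_2^2=0$, and

$$
\tilde h_j=(1-v_1)(1-v_2)\,h_j\,(1+v_1)(1+v_2).
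$$

By the inequality of arithmetic and geometric means,

$$
\|h_j|\sigma\rangle\|\le x_0(n_j+n_{j+1}+1)\le\tfrac1{32}\big(1+\tfrac13|\nu_j|+\tfrac13|\nu_{j+1}|\big).
$$

Since $1+|\nu|/3\le4\nu^2/3$ for $\nu\ne0$, it follows that

$$
\|\tilde h_j|0\rangle\|\le\tfrac1{32}(1+a)^2(1+\tfrac43a)^2<\tfrac1{20}\qquad\text{if }a\le\tfrac1{10}. \tag{A2}
$$

Now replace all signs and phases in this form of Eq. (A1) by $+1$, and all amplitudes by $x_0$. The resulting iteration is translation invariant, dominates the original one in norm, and also obeys Eq. (A2). For translation-invariant $v$ we have $a=2\|Dv\|/L$. By Eq. (A2), the dominating iteration therefore stays within $a\le2/20$. Hence the formal solution converges absolutely, with $a\le1/10$.

Only the two configurations $(\pm1,\mp1)$ on bond $j$ contribute to $\langle0|\tilde h_j|0\rangle$. Thus $\|E\|/L\le x_0\sqrt{p\rho}\,a\le1/640$.

### 2. Spectrum

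Write $\tilde H-E=D+W$. Then $W|0\rangle=0$, and in every charge sector

$$
W|\sigma\rangle=\sum_j[\tilde h_j,\hat\sigma]|0\rangle .
$$

Only bonds that meet the support of $\sigma$ contribute. For these, the preceding estimates give

$$
\|\hat\sigma\tilde h_j|0\rangle\|\le\tfrac1{20},\qquad\|\tilde h_j|\sigma\rangle\|\le\tfrac1{15}(\nu_j^2+\nu_{j+1}^2).
$$

Summation over the bonds yields

$$
\|Wu\|\le\tfrac7{15}\|Du\|. \tag{A3}
$$

The same bound holds in the ordinary $\ell^1$ norm for numerical amplitudes of modulus at most $x_0$. All nonzero neutral configurations have $D\ge1$. By Gershgorin's theorem, the eigenvalue $0$ of $D+W$ is then simple, and all others in the neutral sector have real part at least $8/15$. For physical amplitudes, $e^v|0\rangle$ is thus the unique ground state.

In the sectors of charge $\pm1$ we have $D\in\{\frac12,\frac32,\dots\}$. Suppose that $|D+\mu|\ge D/2$ for all these values. The Neumann series for $R=(D+W+\mu)^{-1}$ then gives

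$$
\|DRu\|\le30\|u\|,\qquad\|Ru\|\le\frac{15\|u\|}{\min|D+\mu|}. \tag{A4}
$$

The condition holds for ${\rm Re}\,\mu\ge-\frac14$ and on the circle $|\mu+\frac12|=\frac14$.

For uniform amplitudes and fixed momentum, $\frac12$ is a simple eigenvalue of $D$. Switching on $W$ continuously leaves exactly one eigenvalue within distance $\frac14$ of $\frac12$, and this eigenvalue is analytic in the amplitudes. By Eq. (A3), all others have real part at least $4/5$. This identifies $\varepsilon_{\rm p,h}(k)$, and Cauchy's estimate gives the second bound in Eq. (2).

### 3. Observables

Let $\Pi=1-|0\rangle\langle0|$ in the neutral sector. The left null vector $\Phi$ of $D+W$ is given by

$$
\Phi(|0\rangle)=1,\qquad\Phi(\Pi u)=-\langle0|W[\Pi(D+W)\Pi]^{-1}\Pi u\rangle .
$$

Equation (A3) implies $\|\Phi(u)\|\le\|u\|$. Ground-state averages are $\langle O\rangle=\Phi(\tilde O|0\rangle)$.

To treat strings, apply $\partial_j=t_j\partial_{t_j}+t_j'\partial_{t_j'}$ to $\Pi\tilde H|0\rangle=0$. This gives

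$$
\Pi(D+W)\partial_jv=-\Pi\tilde h_j|0\rangle,\qquad\text{so}\qquad\|\partial_jv\|\le\tfrac{15}{8}\cdot\tfrac1{20}<\tfrac1{10}.
$$

The monomials of $v$ that involve bond $j$ therefore have total norm below $1/10$.

Let $S=\exp(i\phi\sum_{j\in I}\nu_j)$ for real $\phi$ and an interval $I$. By charge conservation, $v'=SvS^{-1}$ differs from $v$ only in monomials involving a boundary bond of $I$. Hence $\tilde S=e^{v'-v}S$ has operator norm at most $e^{2/5}$, whatever the length of $I$.

Up to a phase, $a_0^\dagger a_r$ equals $Sb_0^\dagger b_r$. Applying the argument for Eq. (A2) to the sites $0$ and $r$, we obtain

$$
\|C_{a,b}(r)\|\le e^{2/5}\,\frac{2\rho+1}2(1+a)^2(1+\tfrac43a)^2<2(2\rho+1).
$$

We also need Green functions. Let $X$ and $Y$ each be a string, possibly trivial, times one creation or annihilation operator, respectively. Define

$$
G[X,Y](z)=\big\langle Y(H-E+z-\tfrac12)^{-1}X\big\rangle+\big\langle X(H-E-z+\tfrac12)^{-1}Y\big\rangle. \tag{A5}
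$$

Since $\sqrt{n_j+1}\le C(1+D^{1/4})$, Hölder's inequality gives

$$
\|\tilde Xu\|+\|\tilde Yu\|\le C\big(\|u\|+\|u\|^{3/4}\|Du\|^{1/4}\big).
$$

Together with Eq. (A4), this yields

$$
\|G[X,Y](z)\|\le C(1+|{\rm Im}\,z|)^{-3/4},\qquad\tfrac14\le{\rm Re}\,z\le\tfrac34. \tag{A6}
$$

### 4. Thermodynamic limit

The coefficient of a monomial is unchanged if all amplitudes absent from it are set to zero. The chain then splits into independent neutral segments, whose energies add. Segments that contain neither the creation nor the annihilation operator drop out of averages and of $G$. Thus the coefficients of each order in $E/L$, $C_{a,b}(r)$ and $G$ become independent of $L$.

For the dispersions, consider $\hat G(z)=\sum_re^{-ikr}G[b_0^\dagger,c_r](z)$. An arbitrary real $k$ can be absorbed by $t\to te^{-ik}$ and $t'\to t'e^{ik}$. Inside $|z|=\frac14$, the only singularity of $\hat G$ is a simple pole at $z=\frac12-\varepsilon_{\rm p}(k)$. For small $x$, therefore,

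$$
\varepsilon_{\rm p}(k)=\frac12-\frac{\oint z\hat G\,dz}{\oint\hat G\,dz}. \tag{A7}
$$

Similarly, $\frac12+\varepsilon_{\rm h}(k)$ is the pole near $z=1$. So the coefficients of the dispersions also become independent of $L$.

Finally, each monomial of $C_{a,b}(r)$ must carry a particle across $r$ bonds, so it has degree at least $r$. The uniform bounds above now prove Theorem 1. ∎

## Appendix B: Dependence on the statistical angle

### 1. Highest harmonic

A *loop* is a sequence of hops that leads from $|0\rangle$ back to $|0\rangle$ on the infinite chain. It carries a phase $e^{im\theta}$. A hop $j+1\to j$ adds to $m$ the value of $\nu_j$ before the hop. A hop $j\to j+1$ subtracts the value of $\nu_j$ after the hop.

For even $n$, let $d(n)$ be the largest $m$ among loops of $n$ hops. It is nondecreasing, and $e_n$ has degree at most $d(n)$. We claim that

$$
c\,n^{3/2}\le d(n)\le\sqrt{8\rho}\,n^{3/2}, \tag{B1}
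$$

where the lower bound holds for large $n$ with some $c>0$.

For the upper bound, let $f_j$ be the net flow to the right across bond $(j,j+1)$. Then $\nu_j=f_{j-1}-f_j\ge-\rho$ and $\sum|f_j|\le n$. If $\nu_j=M>0$, one adjacent bond carries an inward flow of at least $M/2$. Moving outward, this flow drops by at most $\rho$ per bond, so $n\ge M^2/(8\rho)$. Negative values obey $|\nu_j|\le\min(\rho,n)$. Each hop thus contributes at most $\sqrt{8\rho n}$ to $|m|$.

For the lower bound, use the following loop:

1. Move one particle from each of the sites $1,\dots,M$ to site $0$.
2. Move all $M$ excess particles to site $-1$, then all to $-2$, and so on to $-M$. This adds $M^2(M-1)/2$ to $m$.
3. Return them to site $0$ one at a time. This subtracts $M(M-1)/2$.
4. Reverse step 1, which cancels its phase.

This loop has $3M^2+M$ hops and $m=M(M-1)^2/2$, which proves Eq. (B1).

Call $n$ a *record* if $d(n)/n>d(j)/j$ for all even $j<n$. By Eq. (B1) there are infinitely many records. Fix one, and take a ring with $L=n+1$. The coefficients of $E$ up to order $n$ are then $Le_j$. Brillouin–Wigner perturbation theory gives, to this order,

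$$
E=-\sum_jx^j\sum_{\text{loops of }j\text{ hops}}\frac{\mathcal A\,e^{im\theta}}{\prod_{i=1}^{j-1}(D_i-E)}. \tag{B2}
$$

The sum runs over loops that do not revisit $|0\rangle$ on the way. Here $\mathcal A\ge1$ is the product of the bosonic square roots, and the intermediate energies satisfy $1\le D_i\le n^2$.

Any collection of two or more loops with $n$ hops in total has $m<d(n)$, because $n$ is a record. A maximal loop is therefore spatially connected, fits on the ring, and does not revisit $|0\rangle$. For the same reason, expanding the denominators in $E$ cannot produce the harmonic $d(n)$. All contributions to this harmonic thus have the same sign, and

$$
\big|\text{coefficient of }e^{id(n)\theta}\text{ in }e_n\big|\ge\frac{n^{-2(n-1)}}{n+1}\ge n^{-2n}. \tag{B3}
$$

### 2. Growth of derivatives

Theorem 1 and Bernstein's inequality for trigonometric polynomials give

$$
|e_n^{(\ell)}(\theta)|\le d(n)^\ell x_0^{-n}. \tag{B4}
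$$

Summing over $n$ with Eq. (B1) proves $|\partial_\theta^\ell\varepsilon_0|\le C^\ell\ell^{3\ell/2}$, uniformly on every complex disk $|x|\le R<x_0$.

Call $\theta$ *exceptional* if Eq. (3) fails on a set of $x$ of positive measure. On some compact set $\mathcal X\subset(-x_0,x_0)$ of positive measure we then have $|\partial_\theta^\ell\varepsilon_0|\le A^\ell\ell^{s_0\ell}$ for all $\ell\ge1$, with fixed $A$ and $s_0<3/2$.

We use the two-constants theorem [18] in the following form. Let $\mathcal X\subset(-R',R')$ be compact with positive measure, and let $R'<R$. There is $\eta>0$ with this property: if $f$ is holomorphic and bounded by $M_2$ in $|x|<R$, and bounded by $M_1\le M_2$ on $\mathcal X$, then $|f|\le M_1^\eta M_2^{1-\eta}$ on $|x|=R'$.

Apply this to $f=\partial_\theta^\ell\varepsilon_0$ and use Cauchy's estimate. For each exceptional $\theta$ we obtain $B\ge1/x_0$ and $1<s<3/2$ such that

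$$
|e_n^{(\ell)}(\theta)|\le B^{\ell+n}\ell^{s\ell}\qquad\text{for all }n,\ell\ge1. \tag{B5}
$$

*Exceptional angles have measure zero.* Otherwise, since countably many pairs $(B,s)$ suffice, Eq. (B5) holds with one pair on a closed set of measure $2\pi\beta>0$. Let $n$ be a record and $d=d(n)$. By Jensen's formula and Eq. (B3), the mean of $\ln|e_n^{(\ell)}|$ over $\theta$ is at least $\ell\ln d-2n\ln n$. Using Eq. (B5) on the closed set and Eq. (B4) elsewhere, we find

$$
\beta\ell\ln d\le\beta s\ell\ln\ell+2n\ln n+O(\ell+n).
$$

Take $\ell=\ell_0n$ with a fixed integer $\ell_0>2/[\beta(\frac32-s)]$. For large records this contradicts Eq. (B1).

*The angle $\theta=0$ is not exceptional.* Suppose that Eq. (B5) holds there, and again let $n$ be a record and $d=d(n)$. Use Eq. (B5) for $\ell\le d^{1/s}$ and Eq. (B4) for larger $\ell$. With $\ell!\ge(\ell/3)^\ell$, this gives

$$
|e_j^{(\ell)}(0)|/\ell!\le B^j\big(3Bd^{1-1/s}\big)^\ell,\qquad j\le n.
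$$

Each $e_j$ is entire, so $|e_j(-ih)|\le2B^j$ at $h=d^{1/s-1}/(6B)$.

At $\theta=-ih$ all loop weights in Eq. (B2) are positive. Let $\alpha_j=\sum\mathcal A\,e^{mh}/\prod D_i$ be their sum for $j$ hops, and put

$$
x_*=\frac1{6Bn},\qquad\Sigma=\sum_{j\le n}\alpha_jx_*^j,\qquad\bar E=L\sum_{2\le j\le n}|e_j(-ih)|x_*^j\le\frac1{4n}.
$$

Comparing coefficients up to order $n$ in Eq. (B2) yields

$$
\Sigma\le\bar E+\Sigma\,[(1-\bar E)^{-n}-1]\le\bar E+\Sigma/3.
$$

Thus $\Sigma\le1$ and $\alpha_n\le(6Bn)^n$. A maximal loop alone, however, gives $\alpha_n\ge n^{-2n}e^{hd}$. Since $hd$ grows like $n^{3/(2s)}$ with $3/(2s)>1$, this is a contradiction for large records.

This proves Eq. (3). Fubini's theorem gives the last assertion of Theorem 2. ∎

## Appendix C: Correlation function

### 1. Decomposition at singly crossed bonds

We work on an open chain and let its ends tend to infinity. For bosons, take $X=b_0^\dagger$ and $Y=b_r$, so that $C_b(r)=\langle XY\rangle$. For anyons, neutrality of the ground state gives $C_a(r)=w^{\rho r}\langle XY\rangle$ with

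$$
X=b_0^\dagger\,w^{-\sum_{l<0}\nu_l},\qquad Y=b_r\,w^{-\sum_{l\ge r}\nu_l}.
$$

In each monomial of $\langle XY\rangle$ or $G[X,Y]$, the power of $t_j$ exceeds that of $t_j'$ by one for $0\le j<r$. On all other bonds the two powers are equal. Call a bond a *cut* if its total degree is one. The remaining bonds between $0$ and $r$ have degree at least three. Splitting at such bonds follows the renewal approach to Ornstein–Zernike theory [19].

The function $G$ is the two-sided Laplace transform, with kernel $e^{-(z-1/2)\tau}$, of the time-ordered correlator $\mathcal G(\tau)=\langle\mathcal TY(\tau)X(0)\rangle$. At $t_j=t_j'=0$ the two half-chains are independent. First-order perturbation theory then gives the part of $\mathcal G$ with a cut at $j$ as

$$
t_j\int d\tau'\,\langle\mathcal Tc_j(\tau')X(0)\rangle_{\rm left}\,\langle\mathcal TY(\tau)b_{j+1}^\dagger(\tau')\rangle_{\rm right}.
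$$

The transform of this convolution is $t_jG_{\rm left}[X,c_j]\,G_{\rm right}[b_{j+1}^\dagger,Y]$. The equal-time value follows by integrating with $dz/2\pi i$ along a vertical line $\Gamma$ in the strip of Eq. (A6). Repeating this step factorizes the contribution of any prescribed set of cuts.

Now take uniform amplitudes, with $tt'=x^2$, and define the following parts without cuts:

- $t^mK_m$ is that of $G[b_0^\dagger,c_m]$ on the finite chain $0,\dots,m$.
- $t^mK_m^{\rm L}$ is that of $G[X,c_m]$ on the half-chain ending at $m$.
- $t^mK_m^{\rm R}$ is that of $G[b_{r-m}^\dagger,Y]$ on the half-chain starting at $r-m$.
- $t^rJ_r$ is that of $\langle XY\rangle$.

Put $K=\sum_m\zeta^mK_m$, and define $K^{\rm L}$ and $K^{\rm R}$ likewise. Summing over the positions of the cuts gives the exact formula

$$
\langle XY\rangle=t^r\left\{J_r+\int_\Gamma\frac{dz}{2\pi i}\,[\zeta^r]\,\frac{\zeta K^{\rm L}K^{\rm R}}{1-\zeta K}\right\}, \tag{C1}
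$$

where $[\zeta^r]$ extracts a Taylor coefficient.

A part without cuts that spans $m$ bonds has degree at least $3m$. By App. A, each of the three kernels with index $m$ is therefore bounded by $C(|x|^2/x_0^3)^m(1+|{\rm Im}\,z|)^{-3/4}$, and $|J_r|\le C(|x|^2/x_0^3)^r$.

For small $x$ the kernels are thus analytic in $x^2$, $\zeta$ and $z$, for $|\zeta|<1$ and $z$ inside the strip. There, uniformly,

$$
K=\gamma+\zeta x^2\kappa+O(x^4),\qquad K^{\rm L}=\gamma+O(x^2),\qquad\gamma(z)=\frac pz+\frac{\rho w}{1-z}. \tag{C2}
$$

Here $\gamma=K_0$ is the one-site Green function, and $x^2\kappa$ is the leading term of $K_1$. Up to $O(x^2)$, $K^{\rm R}$ equals $\gamma/w$ for anyons and $\gamma_0=p/z+\rho/(1-z)$ for bosons.

### 2. Longest-range terms

At leading order, Eq. (C1) is a chain of one-site Green functions, as in the random-phase approximation for the BHM [9]. The integrand is $\gamma^{r+1}/w$ for anyons and $\gamma^r\gamma_0$ for bosons. For integers $m,n\ge1$,

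$$
\int_\Gamma\frac{dz}{2\pi i}\,z^{-m}(1-z)^{-n}=\binom{m+n-2}{m-1},
$$

while terms with only one of the two poles integrate to zero. Binomial expansion now gives Eq. (5).

The dispersions depend on the amplitudes and on $k$ only through $te^{-ik}$ and $t'e^{ik}$. The term $x^re^{-irk}$ is therefore found by setting $t'=0$. Every bond that is used is then a cut, so $\hat G=\gamma/(1-\zeta\gamma)$ with $\zeta=te^{-ik}$. By Eq. (A7), $\frac12-\varepsilon_{\rm p}$ is the small root of $\zeta\gamma(z)=1$, that is, of

$$
z=\zeta\Big(p+\frac{\rho wz}{1-z}\Big).
$$

Lagrange inversion gives, for $r\ge2$,

$$
[\zeta^r]z=\frac1r\sum_{j=1}^{r-1}\binom rj\binom{r-2}{j-1}p^{r-j}(\rho w)^j=\sum_{j=1}^{r-1}N(r-1,j)\,p^{r-j}(\rho w)^j .
$$

The other root is $\frac12+\varepsilon_{\rm h}$, and the two roots sum to $1+\zeta(p-\rho w)$. Hence the two dispersions share all these terms with $r\ge2$. Adding the complex conjugate proves Theorem 3. ∎

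### 3. Large distances

The critical points of $\gamma$ are $z_\pm$. There $\gamma=\Lambda_\pm$, $\gamma_0=|\Lambda_\pm|$ and $(\ln\gamma)''=F_\pm$. We have $\frac12<{\rm Re}\,z_+\le\frac23$, $|\Lambda_+|\ge3$ and ${\rm Re}\,F_+\ge4$.

Take $\Gamma$ through $z_+$, and write $\omega={\rm Im}\,z$ and $\omega_+={\rm Im}\,z_+$. On this line,

$$
|z(1-z)|^2\Big(1-\frac{|\gamma|^2}{|\Lambda_+|^2}\Big)=(\omega-\omega_+)^2\left[(\omega+\omega_+)^2+\frac{2\sqrt{p\rho}\cos(\theta/2)}{|\Lambda_+|}\right]. \tag{C3}
$$

Indeed, the left side is a monic quartic in $\omega$ with no cubic term and a double zero at $\omega_+$. Comparing the coefficients of $\omega^2$ fixes the last term in the bracket as $|z_+|^2+|1-z_+|^2-|\Lambda_-/\Lambda_+|$, which is the stated value.

For $\theta<\pi$, $|\gamma|$ thus has a unique maximum on $\Gamma$, at $z_+$. For $\theta=\pi$ there is exactly one more, at $z_-=\bar z_+$.

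First let $\theta<\pi$. Choose a small disk around $z_+$ in which $|\gamma|\ge\frac34|\Lambda_+|$ and ${\rm Re}\,(\ln\gamma)''\ge1$. Outside a short segment of $\Gamma$ in this disk, $|\gamma|\le(1-3\eta)|\Lambda_+|$ for some $0<\eta<\frac13$.

On that outer part of $\Gamma$, for small $x$, $1-\zeta K$ stays away from zero on the disk $|\zeta|\le1/[(1-\eta)|\Lambda_+|]$. By Cauchy's estimate and the decay of $K^{\rm L}K^{\rm R}$, the outer part contributes $O((1-\eta)^r|\Lambda_+|^r)$ to the braces in Eq. (C1). The term $J_r$ obeys the same bound.

For $z$ in the small disk, Rouché's theorem shows that $1-\zeta K$ has exactly one zero $\zeta=1/\mu(z)$ in $|\zeta|\le2/|\Lambda_+|$. It is analytic in $z$ and $x^2$, and Eq. (C2) gives

$$
\mu=\gamma+x^2\kappa/\gamma+O(x^4).
$$

By the residue theorem, the integrand of Eq. (C1) equals $\mathcal B(z)\mu(z)^r+O(|\Lambda_+/2|^r)$. The function $\mathcal B$ is analytic in $z$ and $x^2$, and equals $K^{\rm R}$ at $x=0$.

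The implicit function theorem gives a critical point $z_*=z_++O(x^2)$ of $\mu$, analytic in $x^2$. Set $\lambda_+=\mu(z_*)$, and translate the short segment by $z_*-z_+$. For small $x$, the two connecting pieces lie where $|\mu|\le(1-\eta)|\Lambda_+|$. On the translated segment, $\ln|\mu|$ is strictly concave with its maximum at $z_*$. Laplace's method then gives

$$
\langle XY\rangle=\frac{t^r\,\mathcal B(z_*)\,\lambda_+^r}{\sqrt{2\pi r\,(\ln\mu)''(z_*)}}\,[1+O(1/r)].
$$

All estimates are uniform for small $x$ and for $\theta$ in any compact subset of $[0,\pi)$.

At $\theta=\pi$ we have ${\rm Re}\,F_\pm=4$, and the same construction applies at both $z_+$ and $z_-$. It uses only that $K$ is uniformly close to the function $\gamma$ at $\theta=\pi$. It therefore also covers an interval $\theta_1<\theta\le\pi$. This proves Theorem 4, up to the evaluation of $\kappa$. ∎

## Appendix D: Two-site kernel

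The function $\kappa$ is the coefficient of $x^3$ in $G[b_0^\dagger,c_1]$ for two sites with $t=t'=x$. In terms of the canonical bosons $c_0$ and $b_1$, this Hamiltonian is independent of $\theta$. The angle enters only through $b_0^\dagger=c_0^\dagger w^{-\nu_0}$ and $c_1=w^{-\nu_1}b_1$. Abbreviate

$$
g=p\rho,\qquad q=p^2-1,\qquad u=z+2,\qquad\delta=2g-q/u .
$$

To the required order, $E=-2gx^2$. The ground state is $\sum_m\psi_{|m|}|m,-m\rangle$, with

$$
\psi_0=1-gx^2,\qquad\psi_1=\sqrt g\,x\Big[1-3gx^2+\frac{g-2}4x^2\Big],\qquad\psi_2=\frac{\sqrt{g(g-2)}}4x^2 .
$$

In the first term of Eq. (A5), only four intermediate states contribute at this order: $|2,-1\rangle$, $|1,0\rangle$, $|0,1\rangle$ and $|{-1},2\rangle$. The diagonal entries of $D+z-\frac12$ are $u,z,z,u$, and successive states are coupled by $-x\sqrt q$, $-xp$, $-x\sqrt q$. Eliminating the two outer states gives

$$
\frac{xp(\chi_1^2+\chi_2^2)+2Z\chi_1\chi_2}{Z^2-p^2x^2}+\frac{g(g-2)w}{2u}x^3,
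$$

where

$$
Z=z+\delta x^2,\qquad\chi_1=\sqrt p\Big(\psi_0+\frac{qx^2}{wu}\Big),\qquad\chi_2=\sqrt\rho\,w\psi_1+\frac{\rho\sqrt p\,(g-2)w^2}{4u}x^3 .
$$

The coefficient of $x^3$ is

$$
\begin{aligned}
P(z;\rho,w)={}&\frac{p^2}{z^2}\Big[\frac{p^2}{z^2}-\frac{2\delta}z-2g+\rho^2w^2+\frac{2q}{wu}\Big]+\frac{g(g-2)w}{2u}\\
&+\frac{2gw}z\Big[\frac{p^2}{z^2}-\frac\delta z-4g+\frac{g-2}4\Big(1+\frac wu\Big)+\frac q{wu}\Big].
\end{aligned}
$$

The second term of Eq. (A5) follows by reversing the sign of $\nu$ and exchanging the two sites. In the matrix elements this replaces $(z,\rho,w)$ by $(1-z,-1-\rho,1/w)$, and the two external operators each supply a factor $w$. Hence

$$
\kappa(z)=P(z;\rho,w)+w^2P(1-z;-1-\rho,1/w). \tag{D1}
$$

As a check that is not used in the proofs, set $\rho=1$ and expand the roots of $1=\zeta\gamma+\zeta^2x^2\kappa$ formally, with $\zeta=xe^{-i(k+\theta)}$. Including complex conjugates, this gives the terms

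$$
\begin{aligned}
\varepsilon_{\rm p}:&\quad5x^2+x^3[8\cos k+22\cos(k+\theta)-12\cos(k+2\theta)],\\
\varepsilon_{\rm h}:&\quad8x^2+x^3[8\cos k+4\cos(k+\theta)],
\end{aligned}
$$

both in agreement with Ref. [7].
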